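\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A SHORT PROOF OF THE DENSITY ESTIMATES\\
FOR (NON)LOCAL PHASE TRANSITIONS\\
WITH DEGENERATE POTENTIAL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the density estimates of Dipierro, Farina,
Giacomin and Valdinoci for $\epsilon$-minimizers of the energy
\begin{equation*}
\mathcal{E}_s^p(u,\Omega):=\frac{1-s}{2}\iint_{\R^{2n}\setminus(\R^n\setminus\Omega)^2}
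\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dx\,dy+\int_\Omega W(u(x))\,dx,
\end{equation*}
where $p\in(1,+\infty)$, $s\in(0,1)$ and $W$ is a possibly degenerate double-well
potential. The explicit barrier of the earlier proofs is replaced by the minimizer of a
convex functional. After averaging over its translations, only an energy bound is needed.

The argument does not distinguish among the values of $s$ and $p$. It is uniform as
$s\to1$, with no continuity assumption on $u$, and it applies directly to the local energy.
\end{abstract}

\section{Introduction}

In variational models of phase separation, a state parameter $u$ with values in $[-1,1]$
is driven towards the pure phases $\pm1$ by a double-well potential $W$, while an
interaction term penalizes its oscillations. A density estimate says that a phase which is
present near a point fills a definite fraction of all large balls around that point.

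For the Dirichlet interaction, such estimates go back to L.~Caffarelli and
A.~C\'ordoba~\cite{CC95}. O.~Savin and E.~Valdinoci~\cite{SV11,SV14} proved them for the
Gagliardo seminorm with $p=2$.

The potential is called degenerate when the order $m$ to which it vanishes at the wells
exceeds the homogeneity $p$ of the interaction. In the local setting, this case was studied
in~\cite{DFV18} under the restriction $\frac{pm}{m-p}>n$, which was removed for minimizers
in~\cite{SZ25}; see also~\cite{Zha25}. In the nonlocal setting the energy is
\begin{equation}\label{energy}
\mathcal{E}_s^p(u,\Omega):=\frac{1-s}{2}\iint_{Q_\Omega}
\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dx\,dy+\int_\Omega W(u)\,dx,
\qquad Q_\Omega:=\R^{2n}\setminus(\R^n\setminus\Omega)^2.
\end{equation}
S.~Dipierro, A.~Farina, G.~Giacomin and E.~Valdinoci treated its minimizers for $sp<1$
in~\cite{DFGVa}, and its $\epsilon$-minimizers for all $s$ and $p$
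in~\cite[Theorem~2.7]{DFGVb}.

The proof of the latter theorem rests on a barrier with pointwise bounds on its decay and
on its fractional $p$-Laplacian, whose construction takes a section and an appendix
of~\cite{DFGVa}. It also uses the rearrangement inequality of~\cite{AL89}, separate
estimates for $sp<1$, $sp=1$ and $sp>1$, and an iteration lemma from~\cite{SV14}.
Stability as $s\to1$ is obtained there by a second argument, based on H\"older continuity,
and the local estimate by a third, based on $\Gamma$-convergence.

In this paper we prove these results by one argument, which needs none of those tools.
There are two simplifications.

\emph{The barrier is not computed.} We let $w$ minimize a convex functional, so that it
solves the required equation by definition. Its energy is at most that of a Lipschitz
cutoff. By Fubini's Theorem, some translate of $w$ places no more than a proportional
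share of this energy on a given superlevel set of $u$. This replaces all the pointwise
estimates.

\emph{The interface energy is not computed either.} The upper bound for the barrier and
the isoperimetric lower bound involve the same integral $\Psi$, see~\eqref{psi}. We only
use two monotonicity properties of $\Psi$, so the three regimes, and the logarithm at
$sp=1$, never appear.

The general scheme remains that of~\cite{CC95,SV14,DFGVb}: compare $u$ with its minimum
with a barrier, cancel the linear term against the potential, and deduce the growth of the
volume from an isoperimetric inequality. Other borrowed ideas are credited where they
are used.

\section{Mathematical framework and main results}

Let $n\geq1$, let $\Omega\subset\R^n$ be open, and let $p,m\in(1,+\infty)$ and
$k:=\lceil m\rceil$. We write $|E|$ for the Lebesgue measure of $E$. The potential
$W:[-1,1]\to[0,+\infty)$ is a Borel function such that, for some $\Lambda\geq1$, $c_1>0$
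and $q\in(0,1)$,
\begin{equation}\label{W1}
W(t)\leq\Lambda(1+t)^m\qquad\mbox{for all }t\in[-1,1]
\end{equation}
and, whenever $-1\leq t_1\leq t_2\leq-1+q$,
\begin{equation}\label{W2}
W(t_2)-W(t_1)\geq c_1(1+t_1)^{m-1}(t_2-t_1)+c_1(t_2-t_1)^k.
\end{equation}
Every potential allowed in~\cite{DFGVb} satisfies these conditions.

\begin{defn}[$\epsilon$-minimizer]\label{defmin}
Let $\epsilon\geq0$. A measurable function $u:\R^n\to[-1,1]$ is an $\epsilon$-minimizer
of $\mathcal{E}_s^p$ in $\Omega$ if, for every ball $B\Subset\Omega$, the energy
$\mathcal{E}_s^p(u,B)$ is finite and
\begin{equation*}
\mathcal{E}_s^p(u,B)\leq\epsilon+\mathcal{E}_s^p(v,B)
\end{equation*}
for all measurable $v:\R^n\to[-1,1]$ that agree with $u$ outside $B$.
\end{defn}

The $\epsilon$-minimizers of~\cite[Definition~2.1]{DFGVb} have this property, because the
difference of the two energies does not change when $B$ is enlarged.

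\subsection{Nonlocal density estimates}

\begin{thm}[Density estimates for $\epsilon$-minimizers]\label{main}
Let $0<s_0\leq s<1$, $c_0,r_0>0$, $\theta_1,\theta_2\in(-1,1)$ and
\begin{equation*}
\theta_*:=\min\{\theta_1,\theta_2,-1+q\},\qquad\theta^*:=\max\{\theta_1,\theta_2,-1+q\}.
\end{equation*}
There exist $\delta>0$, depending only on $s_0,n,p,m,c_1,\theta_*,c_0$, and
$\tilde c\in(0,1)$, depending only on these quantities and on $\Lambda$ and $r_0$, with
the following property.

If $B_{r_0}\subset\Omega$, $\epsilon\in[0,\delta]$ and $u$ is an $\epsilon$-minimizer of
$\mathcal{E}_s^p$ in $\Omega$ with
\begin{equation}\label{seed}
|B_{r_0}\cap\{u>\theta_1\}|\geq c_0,
\end{equation}
then, for every $r\geq r_0$ such that $B_{3r}\subset\Omega$,
\begin{equation}\label{dens}
|B_r\cap\{u>\theta_*\}|>\tilde c\,r^n.
\end{equation}
In particular,
\begin{equation}\label{dens2}
\frac{1}{(1+\theta_*)^{m}}\int_{B_r\cap\{\theta_*<u\leq\theta^*\}}|1+u|^m\,dx
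+|B_r\cap\{u>\theta_2\}|>\tilde c\,r^n.
\end{equation}
\end{thm}

Taking $s_0=s$ gives the main result of~\cite{DFGVb}, Theorem~2.7 there, with the same
dependence of the constants and with $R^*=r_0$. Theorem~\ref{main} also contains the stable
estimates in Theorem~2.11 and Corollary~2.12 of~\cite{DFGVb}, and shows that neither
$s_0>1/p$ nor the H\"older continuity of $u$ is needed for them.

As in~\cite[Corollary~2.14]{DFGVb}, a lower bound on $W$ allows one to drop the integral
in~\eqref{dens2}.

\begin{cor}\label{full}
In the setting of Theorem~\ref{main}, assume also that $W(t)\geq\lambda(1+t)^m$ for some
$\lambda>0$ and all $t\in[-1,\theta_2]$. Then there is $R^*\geq r_0$, depending only on
$\lambda$ and on the same quantities as $\tilde c$, such that
\begin{equation*}
|B_r\cap\{u>\theta_2\}|>\frac{\tilde c}{2}\,r^n
\qquad\mbox{whenever $r\geq R^*$ and $B_{3r}\subset\Omega$.}
\end{equation*}
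\end{cor}

\subsection{Local density estimates}

The local counterpart of~\eqref{energy} is
\begin{equation*}
\mathcal{E}_1^p(u,\Omega):=\kappa\int_\Omega|\nabla u|^p\,dx+\int_\Omega W(u)\,dx,
\qquad\kappa:=\frac1{2p}\int_{\partial B_1}|\xi\cdot e_1|^p\,d\mathcal{H}^{n-1}(\xi).
\end{equation*}
Its $\epsilon$-minimizers are defined as in Definition~\ref{defmin}, with
$u\in W^{1,p}_{\rm loc}(\Omega)$ and $u-v\in W^{1,p}_0(B)$. The next statement contains
\cite[Theorem~2.16]{DFGVb}.

\begin{thm}\label{local}
Theorem~\ref{main} and Corollary~\ref{full} also hold for $s_0=s=1$.
\end{thm}

Section~\ref{sec:nonlocal} contains the proofs of Theorem~\ref{main} and
Corollary~\ref{full}. The changes needed for Theorem~\ref{local} are given in
Section~\ref{sec:local}.

\section{Proof of Theorem~\ref{main} and Corollary~\ref{full}}\label{sec:nonlocal}

The letters $C$ and $c$ denote positive constants depending only on
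$s_0,n,p,m,c_1,\theta_*$. We move the lower well to the origin by setting
\begin{equation*}
U:=1+u,\qquad F(t):=W(t-1),\qquad a:=1+\theta_*\in(0,q],\qquad b:=\frac a3,
\end{equation*}
and we study the volume
\begin{equation*}
V(R):=|B_R\cap\{U>b\}|.
\end{equation*}
We write $J(h):=\frac{1-s}{2}|h|^{-n-sp}$ and
\begin{equation*}
Df(x,y):=f(x)-f(y),\qquad d\mu:=J(x-y)\,dx\,dy,\qquad
\K(f):=\int_{\R^{2n}}|Df|^p\,d\mu.
\end{equation*}
With $\tau(h):=\min\{|h|,1\}$, we define, for $R\geq1$,
\begin{equation}\label{psi}
\Psi(R):=\int_{\R^n}\min\Big\{\frac{|h|}R,1\Big\}\,\tau^{p-1}J\,dh
=\int_{\R^n}\min\Big\{\frac{|h|^p}R,\frac{|h|}R,1\Big\}\,J\,dh.
\end{equation}
Polar coordinates give $\Psi(1)=\int\tau^pJ\,dh=\frac{|\partial B_1|}{2sp}$, so that
$c\leq\Psi(1)\leq C$. Moreover,
\begin{equation}\label{mono}
R\,\Psi(R)\mbox{ is nondecreasing}\qquad\mbox{and}\qquad
R^s\,\Psi(R)\mbox{ is nonincreasing}.
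\end{equation}
The first property is clear from~\eqref{psi}. For the second, the substitution
$h=R^{1/p}\xi$ gives
\begin{equation*}
R^s\,\Psi(R)=\int_{\R^n}\min\big\{|\xi|^p,R^{\frac1p-1}|\xi|,1\big\}\,J(\xi)\,d\xi.
\end{equation*}

The function $\Psi$ controls the energy of the cutoff
$\phi_R(x):=2\min\{(|x|-2R+1)^+,1\}$, which vanishes in $B_{2R-1}\supset B_R$ and equals
$2$ outside $B_{2R}$. Indeed,
\begin{equation*}
\|\phi_R(\cdot+h)-\phi_R\|_{L^1}
\leq\min\big\{|h|\,\|\nabla\phi_R\|_{L^1},\,2\|2-\phi_R\|_{L^1}\big\}
\leq CR^n\min\Big\{\frac{|h|}R,1\Big\}
\end{equation*}
and $\|\phi_R(\cdot+h)-\phi_R\|_{L^\infty}\leq2\tau(h)$. Since also
$R^{n-1}\leq CR^n\Psi(R)$ by~\eqref{mono}, we obtain
\begin{equation}\label{cutoff}
\K(\phi_R)+\int_{B_{2R}}\phi_R^m\,dx\leq CR^n\Psi(R).
\end{equation}

\subsection{A preliminary estimate}

Let $u$ be an $\epsilon$-minimizer in $\Omega$. We use this assumption only through the
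following inequality. If $B\Subset\Omega$ is a ball and $w:\R^n\to[0,2]$ satisfies $w=2$
outside $B$ and $\K(w)<+\infty$, then
\begin{equation}\label{compare}
\K(\max\{U,w\})-\K(w)\leq\epsilon+\int_{\{U>w\}}\big(F(w)-F(U)\big)\,dx.
\end{equation}
This is the usual comparison of minimum and maximum (see e.g.~\cite{PSV13} for $p=2$).
The numbers $D\max\{U,w\}$ and $D\min\{U,w\}$ lie between $DU$ and $Dw$ and have sum
$DU+Dw$. Hence, by convexity,
\begin{equation*}
|D\max\{U,w\}|^p-|Dw|^p\leq|DU|^p-|D\min\{U,w\}|^p.
\end{equation*}
Integrating over $Q_B$ and taking $v=\min\{U,w\}-1$ in Definition~\ref{defmin}
gives~\eqref{compare}.

We will apply~\eqref{compare} to a translate of the following function.

\begin{lem}\label{barrier}
For every $R\geq1$ there is $w:\R^n\to[0,2]$, equal to $2$ outside $B_{2R}$, such that
\begin{equation}\label{wenergy}
\K(w)+\int_{B_{2R}}w^{m-1}\,dx\leq CR^n\Psi(R)
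\end{equation}
and, for every bounded $f$ vanishing outside $B_{2R}$ with $\K(f)<+\infty$,
\begin{equation}\label{EL}
p\int_{\R^{2n}}|Dw|^{p-2}Dw\cdot Df\,d\mu+c_1\int_{\R^n}w^{m-1}f\,dx=0.
\end{equation}
\end{lem}

\begin{proof}
We minimize
\begin{equation*}
I(w):=\K(w)+\frac{c_1}m\int_{B_{2R}}|w|^m\,dx
\end{equation*}
among the functions equal to $2$ outside $B_{2R}$. Truncation at the levels $0$ and $2$
does not increase $I$. Also, $I$ is convex and, by Fatou's Lemma, lower semicontinuous in
$L^2(B_{2R})$, hence weakly lower semicontinuous. So there is a minimizer $w$ with values
in $[0,2]$, and~\eqref{EL} is its Euler--Lagrange equation.

By~\eqref{cutoff}, $I(w)\leq I(\phi_R)\leq CR^n\Psi(R)$. Choosing $f=2-w$ in~\eqref{EL},
we find
\begin{equation*}
2c_1\int_{B_{2R}}w^{m-1}\,dx=p\,\K(w)+c_1\int_{B_{2R}}w^m\,dx\leq\max\{p,m\}\,I(w),
\end{equation*}
and~\eqref{wenergy} follows.
\end{proof}

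We also need two facts about
$H(\alpha,\beta):=|\alpha+\beta|^p-|\beta|^p-p|\beta|^{p-2}\beta\cdot\alpha$, valid for
numbers and for vectors:
\begin{equation}\label{H}
H(\alpha,\beta)\geq0\qquad\mbox{and}\qquad|\alpha|^p\leq2H(\alpha,\beta)+C|\beta|^p.
\end{equation}
The first is convexity. For the second, fix $\gamma\in(0,1)$ with
$(1-\gamma)^p-\gamma^p-p\gamma^{p-1}\geq\frac12$. If $|\beta|\leq\gamma|\alpha|$ then
$H(\alpha,\beta)\geq\frac12|\alpha|^p$, and otherwise
$|\alpha|^p\leq\gamma^{-p}|\beta|^p$.

\begin{lem}\label{key}
Let $R\geq1$ and $B_{3R}\subset\Omega$. Then there are a measurable set $E$ with
$V(R)\leq|E|\leq V(3R)$ and a measurable function $g$ with $0\leq g\leq\chi_E$ such that
\begin{equation*}
\K(g)+|E\cap\{g<1\}|\leq C\Theta,\qquad\mbox{where}\quad
\Theta:=\epsilon+\Lambda\Psi(R)V(3R).
\end{equation*}
\end{lem}

\begin{proof}
\emph{Step 1: choice of a translation.} Take $w$ from Lemma~\ref{barrier} and let
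\begin{equation*}
\rho(x):=\int_{\R^n}|w(x)-w(y)|^pJ(x-y)\,dy+w(x)^{m-1}\chi_{B_{2R}}(x).
\end{equation*}
By Fubini's Theorem and~\eqref{wenergy},
\begin{equation*}
\fint_{B_R}\bigg(\int_{B_{3R}\cap\{U>b\}}\rho(x-z)\,dx\bigg)dz
\leq\frac{V(3R)}{|B_R|}\int_{\R^n}\rho\,dx\leq C\Psi(R)V(3R).
\end{equation*}
Pick $z\in B_R$ for which the inner integral does not exceed its average, and from now on
write $w$ and $\rho$ for $w(\cdot-z)$ and $\rho(\cdot-z)$. The ball $B:=B_{2R}(z)$
satisfies $B_R\subset B\Subset B_{3R}$. Thus $E:=B\cap\{U>b\}$ satisfies
$V(R)\leq|E|\leq V(3R)$ and
\begin{equation}\label{rho}
\int_E\rho\,dx\leq C\Psi(R)V(3R).
\end{equation}

\emph{Step 2: comparison.} Let $f:=(U-w)^+$, so that $\max\{U,w\}=w+f$. This function
vanishes outside $B$, and $\K(f)<+\infty$ by~\eqref{compare}. Combining~\eqref{compare}
and~\eqref{EL},
\begin{equation*}
\int_{\R^{2n}}H(Df,Dw)\,d\mu
\leq\epsilon+\int_{\{U>w\}}\big(F(w)-F(U)+c_1w^{m-1}f\big)\,dx.
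\end{equation*}
Consider a point of $\{U>w\}$. If $U\leq a$ there, the last integrand is at most
$-c_1f^k$, by~\eqref{W2}. If $U>a$, the point belongs to $E$ and, by~\eqref{W1}, the
integrand is at most $\Lambda w^m+2c_1w^{m-1}\leq C\Lambda\rho$. So~\eqref{rho} yields
\begin{equation}\label{gain}
\int_{\R^{2n}}H(Df,Dw)\,d\mu+c_1\int_{\{U\leq a\}}f^k\,dx\leq C\Theta.
\end{equation}

\emph{Step 3: truncation.} Let $g:=\min\{(f/b-1)^+,1\}$. Since $\{f>b\}\subset E$, we have
$0\leq g\leq\chi_E$. In particular $Dg=0$ outside $Q_E$, while $|Dg|\leq|Df|/b$
everywhere. By~\eqref{H}, \eqref{rho} and~\eqref{gain},
\begin{equation*}
\K(g)\leq C\int_{Q_E}|Df|^p\,d\mu
\leq C\int_{\R^{2n}}H(Df,Dw)\,d\mu+C\int_E\rho\,dx\leq C\Theta.
\end{equation*}
At a point of $E\cap\{g<1\}$ we have $U>b$ and $f<2b$. So either $w>b/2$, or else
$f>b/2$ and $U=w+f<3b=a$. Therefore
\begin{equation*}
|E\cap\{g<1\}|\leq C\int_Ew^{m-1}\,dx+C\int_{\{U\leq a\}}f^k\,dx\leq C\Theta.\qedhere
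\end{equation*}
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The quantity estimated in Lemma~\ref{key} is bounded from below by the following
isoperimetric inequality. It takes the place of~\cite[Theorem~1.6]{SV14} and of the
rearrangement step in~\cite{DFGVb}. Its proof combines a finite-difference form of the
Modica--Mortola inequality~\cite{MM77} with the subadditivity of the modulus of
continuity, familiar from~\cite{BBM01}. Related interaction estimates are also obtained by
summing over scales in~\cite{SV14,CS26,GP26}.

\begin{prop}\label{iso}
Let $|E|<+\infty$, $0\leq g\leq\chi_E$ and $\ell:=\max\{1,|E|^{1/n}\}$. Then
\begin{equation*}
|E|\,\Psi(\ell)\leq C\big(\K(g)+|E\cap\{g<1\}|\big).
\end{equation*}
\end{prop}

\begin{proof}
Let $S:=E\cap\{g<1\}$ and $M:=\int g\,dx$. Since $|E|\leq M+|S|$ and
$\Psi(\ell)\leq\Psi(1)\leq C$, it suffices to prove that
\begin{equation}\label{isogoal}
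M\,\Psi(\ell)\leq C\big(\K(g)+|S|\big).
\end{equation}
Set $\Delta(x,h):=|g(x+h)-g(x)|$ and $\omega(h):=\int\Delta(x,h)\,dx$. We have
$\tau^{p-1}\Delta\leq\Delta^p$ unless $0<\Delta<\tau$. In that case $x$ or $x+h$ lies in
$S$, because $g$ takes only the values $0$ and $1$ outside $S$. Hence
$\tau^{p-1}\Delta\leq\Delta^p+\tau^p\big(\chi_S(x)+\chi_S(x+h)\big)$, and so
\begin{equation}\label{MM}
\int_{\R^n}\omega\,\tau^{p-1}J\,dh\leq\K(g)+2\Psi(1)|S|.
\end{equation}

Now we bound $\omega$ from below on the annuli $T_t:=B_{2t}\setminus B_t$. Given $t>0$,
let $N$ be the least positive integer with $|T_{Nt}|\geq2\ell^n$, so that
$N\leq C\max\{\ell/t,1\}$. For each $x$, at least half of the points $h\in T_{Nt}$ (in
measure) satisfy $x+h\notin E$, and for those $\Delta(x,h)=g(x)$. Also,
$\omega(Nh)\leq N\omega(h)$ by the triangle inequality. Thus
\begin{equation*}
\fint_{T_t}\omega\,dh\geq\frac1N\fint_{T_{Nt}}\omega\,dh\geq\frac M{2N}
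\geq cM\min\Big\{\frac t\ell,1\Big\}.
\end{equation*}
The weight $\tau^{p-1}J$ varies on $T_t$ by a factor of at most $2^{n+2p}$, whence
\begin{equation*}
\int_{T_t}\omega\,\tau^{p-1}J\,dh
\geq cM\int_{T_t}\min\Big\{\frac{|h|}\ell,1\Big\}\,\tau^{p-1}J\,dh.
\end{equation*}
Summing over $t=2^j$, $j\in\mathbb{Z}$, and using~\eqref{MM}, we obtain~\eqref{isogoal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: choice of $\delta$.} Let $R\geq\max\{1,r_0\}$ with $B_{3R}\subset\Omega$.
Take $E$ from Lemma~\ref{key} and let $\ell:=\max\{1,|E|^{1/n}\}$. By
Proposition~\ref{iso},
\begin{equation*}
|E|\,\Psi(\ell)\leq C_0\big(\epsilon+\Lambda\Psi(R)V(3R)\big),
\end{equation*}
with $C_0$ depending on the same quantities as $C$. By~\eqref{seed} we have
$|E|\geq V(R)\geq c_0$, and so~\eqref{mono} gives
\begin{equation*}
|E|\,\Psi(\ell)\geq\Psi(1)\frac{|E|}\ell\geq2C_0\delta,\qquad\mbox{where}\quad
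\delta:=\frac{|\partial B_1|}{4pC_0}\min\Big\{c_0,c_0^{\frac{n-1}n}\Big\}.
\end{equation*}
For $\epsilon\leq\delta$ we can therefore absorb the term $C_0\epsilon$ and obtain
\begin{equation}\label{growth}
V(R)\,\Psi(\ell)\leq2C_0\Lambda\,\Psi(R)\,V(3R).
\end{equation}

\emph{Step 2: growth of $V$.} Fix $\eta\in(0,1)$ with
$2C_0\Lambda\eta^{s_0}\leq3^{-n}$, and let $R\geq R_1:=\max\{r_0,1/\eta\}$ with
$B_{3R}\subset\Omega$. If $V(3R)\leq(\eta R)^n$, then $\ell\leq\eta R$. Hence
$\Psi(R)\leq\eta^{s_0}\Psi(\ell)$ by~\eqref{mono}, and~\eqref{growth} gives
$V(3R)\geq3^nV(R)$. So, in all cases,
\begin{equation*}
\frac{V(3R)}{(3R)^n}\geq\min\Big\{\frac{V(R)}{R^n},\Big(\frac\eta3\Big)^n\Big\}.
\end{equation*}
Since $V\geq c_0$ on $[r_0,3R_1]$, induction shows that, for all $r\geq r_0$ with
$B_r\subset\Omega$,
\begin{equation}\label{Vbound}
V(r)\geq\sigma r^n,\qquad\mbox{where}\quad
\sigma:=\min\Big\{\frac{c_0}{(3R_1)^n},\Big(\frac\eta3\Big)^n\Big\}.
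\end{equation}

\emph{Step 3: from the level $b$ to the level $a$.} Let $r\geq R_1$ with
$B_{3r}\subset\Omega$. We apply~\eqref{compare} with $w=\phi_r$. Since $\phi_r=0$ in $B_r$
and $F(0)=0$, we deduce from~\eqref{W1}, \eqref{cutoff} and~\eqref{mono} that
\begin{equation}\label{pot}
\int_{B_r}F(U)\,dx\leq\epsilon+\K(\phi_r)+\Lambda\int_{B_{2r}}\phi_r^m\,dx
\leq\delta+C\Lambda r^{n-s_0}.
\end{equation}
By~\eqref{W2}, $F\geq c_1b^k$ on $[b,a]$. So~\eqref{Vbound} and~\eqref{pot} give
\begin{equation*}
|B_r\cap\{U>a\}|\geq\sigma r^n-C\big(\delta+\Lambda r^{n-s_0}\big)\geq\frac\sigma2\,r^n
\end{equation*}
as soon as $r\geq R_2$, for some $R_2\geq R_1$ depending only on the quantities allowed
for $\tilde c$. For $r\in[r_0,R_2]$ the left-hand side is at least $c_0$,
by~\eqref{seed}. This proves~\eqref{dens} with
$\tilde c:=\frac13\min\{\sigma,c_0R_2^{-n}\}$.

Finally, \eqref{dens2} follows from~\eqref{dens} and the inclusion
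$\{u>\theta_*\}\subset\{\theta_*<u\leq\theta^*\}\cup\{u>\theta_2\}$.
\end{proof}

\subsection{Proof of Corollary~\ref{full}}

By~\eqref{pot} and the lower bound on $W$, for $r\geq R_1$ with $B_{3r}\subset\Omega$,
\begin{equation*}
|B_r\cap\{\theta_*<u\leq\theta_2\}|\leq\frac{\delta+C\Lambda r^{n-s_0}}{\lambda a^m}.
\end{equation*}
For large $r$ this is at most $\frac{\tilde c}2r^n$, and we subtract it
from~\eqref{dens}.\qed

\section{Proof of Theorem~\ref{local}}\label{sec:local}

We follow Section~\ref{sec:nonlocal} with
\begin{equation*}
Df:=\nabla f,\qquad d\mu:=\kappa\,dx\ \mbox{ on }\R^n,\qquad Q_E:=E,\qquad
\Psi(R):=\frac{|\partial B_1|}{2pR},
\end{equation*}
and with $\K(f):=+\infty$ if $f\notin W^{1,p}_{\rm loc}(\R^n)$. Then~\eqref{mono}
and~\eqref{cutoff} are immediate. In~\eqref{compare} the competitor is admissible because
$0\leq(U-w)^+\leq2-w\in W^{1,p}_0(B)$, and the pointwise inequality used there is an
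identity a.e. in $B$. The proofs of Lemmas~\ref{barrier} and~\ref{key} are unchanged, with
$\rho:=\kappa|\nabla w|^p+w^{m-1}\chi_{B_{2R}}$.

In Proposition~\ref{iso} it is enough to check~\eqref{isogoal} when $\K(g)<+\infty$. Since
$\nabla g=0$ a.e. outside $S$, the H\"older, Sobolev and Young inequalities give
\begin{equation*}
M\leq|E|^{\frac1n}\|g\|_{L^{\frac n{n-1}}(\R^n)}\leq C\ell\int_S|\nabla g|\,dx
\leq C\ell\big(\K(g)+|S|\big),
\end{equation*}
where the norm is that of $L^\infty$ if $n=1$. This is~\eqref{isogoal}. The proofs of
Theorem~\ref{main} and Corollary~\ref{full} now apply word for word.\qed

\end{document}
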